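\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\title[Liouville Rigidity at Linear Growth]{Liouville Rigidity at Linear Growth for Degenerate Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

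\begin{document}

\begin{abstract}
We classify the entire viscosity solutions of at most linear growth for a large class of degenerate elliptic equations $\Hess u\in\partial\A$. Every such solution is a linear function plus a \emph{convex} function that is constant along a subspace on which the equation degenerates. The class contains every real spectral admissible set, together with many sets that are neither convex nor symmetric. For the equation $\sigma_k(D^2u)=0$, the admissible solutions of linear growth are, up to a linear term, exactly the convex functions of $k-1$ variables with that growth. No growth exponent larger than one works for all spectral sets.

As a consequence, solutions with bounded right-hand side satisfy an interior one-sided $C^1$ estimate and have a unique, convex blow-up at every point. In the complex case the same method shows that uniformly continuous entire solutions of growth $o(\log|z|)$ are constant, which is sharp.
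\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic equation $F(D^2u)=0$ there are two Liouville theorems. Bounded entire solutions are constant, and entire solutions of linear growth are affine. They are the global counterparts of the interior $C^\alpha$ and $C^{1,\alpha}$ estimates \cite{CC}. For degenerate Hessian equations the first theorem has been studied closely. The second is false as stated, since every convex function of $k-1$ variables solves $\sigma_k(D^2u)=0$.

The aim of this paper is to find and prove the correct form of the second theorem. Let $V$ be an $n$-dimensional vector space over $\F\in\{\R,\C\}$, and let $\Q(V)$ be the space of symmetric or Hermitian forms on $V$. Following Fang--Ma--Wu \cite{FMW}, we describe an equation by a closed set $\A\subset\Q(V)$ and study viscosity solutions of
\begin{equation}\label{PDE}
\Hess_\F u\in\Sigma:=\partial\A .
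\end{equation}
For convex admissible sets, \cite{FMW} characterizes when all bounded, globally H\"older continuous entire solutions are constant, and proves that this is so for every spectral set.

We work with a different condition, which we call \emph{Schur admissibility}. Roughly, it asks that removing a negative direction from a form in $\A$, by taking a Schur complement, should move the form a definite distance into the interior of $\A$. Convexity of $\A$ is not required. A subspace $N\subset V$ is \emph{degenerate} if no form whose kernel contains $N$ lies in the interior of $\A$. We write $q_N:V\to V/N$ for the quotient map. Precise definitions are in Section~\ref{sec:setup}.

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $\F=\R$ and let $\A$ be Schur admissible. Let $u\in C(V)$ satisfy $|u(x)|\le C(1+|x|)$. Then the following are equivalent:
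\begin{enumerate}
\item $u$ is a viscosity solution of \eqref{PDE} on $V$.
\item $u=\ell+v\circ q_N$, where $\ell$ is linear, $N$ is a degenerate subspace, and $v$ is a convex function on $V/N$.
\end{enumerate}
Every spectral admissible set is Schur admissible, and so is every finite intersection or union of linear pullbacks of such sets.
\end{theorem}

For example, let $u$ be an entire $k$-convex solution of $\sigma_k(D^2u)=0$ with at most linear growth. After a rotation and the subtraction of a linear function, $u$ is a convex function of $x_1,\dots,x_{k-1}$. The equation allows negative eigenvalues when $k<n$, so convexity is part of the conclusion.

Theorem~\ref{thm:main} describes all blow-up limits of local solutions, and this leads to an interior estimate. For $k\ge3$ there is no $C^1$ estimate for the $k$-Hessian equation even with a positive right-hand side, by the Pogorelov-type examples of Urbas \cite{Ur}. Half of such an estimate survives. Below, $g$ is the Euclidean metric and $\partial u(x)$ is Clarke's subdifferential \cite{Cl}, the convex hull of all limits of gradients of $u$ at points tending to $x$.

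\begin{theorem}\label{thm:local}
Let $\F=\R$ and let $\A$ be a Schur admissible cone. There are a constant $L$ and a modulus of continuity $\varpi$, depending only on $\A$, with the following property. Let $u\in C(B_1)$ satisfy $|u|\le1$ and, in the viscosity sense,
\[
D^2u\in\A,\qquad D^2u-g\notin\intr\A .
\]
Then $u$ is $L$-Lipschitz in $B_{3/4}$, and for all $x,y\in B_{1/2}$ and $p\in\partial u(x)$,
\begin{equation}\label{onesided}
u(y)\ge u(x)+p\cdot(y-x)-|y-x|\,\varpi(|y-x|).
\end{equation}
At every $x\in B_{1/2}$ the blow-up of $u$ is unique and equals the support function of $\partial u(x)$. This function is linear on some degenerate subspace.
\end{theorem}

The theorem applies to $k$-convex functions with $0\le\sigma_k(D^2u)\le1$, with no continuity assumed on the right-hand side. It gives $\dim\partial u(x)\le k-1$ at every point. It also shows that a differentiable solution is $C^1$.

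The growth rate in Theorem~\ref{thm:main} is optimal in the class of spectral sets. Throughout, $\lambda_1\le\dots\le\lambda_n$ denote eigenvalues.

\begin{theorem}\label{thm:sharp}
Let $1<\gamma\le2$ and $d\ge2+512(\gamma-1)^{-2}$. On $\R^d\times\R^d$ the equation $(\lambda_1+\dots+\lambda_d)(D^2u)=0$ has an entire viscosity solution with
\[
2^{-\gamma}\min\{|x|,|y|\}^\gamma\le u(x,y)\le\min\{|x|,|y|\}^\gamma .
\]
In particular, $u$ is not convex.
\end{theorem}

In the complex case nonconstant solutions already appear at logarithmic growth. We prove rigidity up to that rate.

\begin{theorem}\label{thm:complex}
Let $\F=\C$ and let $\A$ be Schur admissible. Every uniformly continuous entire solution of \eqref{PDE} with $|u(z)|=o(\log|z|)$ is constant.
\end{theorem}

If $N\ne V$ is degenerate and $\ell\neq0$ is a complex linear function vanishing on $N$, then $\log(1+|\ell|^2)$ is a Lipschitz solution. So $o(\log|z|)$ cannot be replaced by $O(\log|z|)$.

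Three groups of earlier results are relevant.

First, the Liouville theorem for bounded Lipschitz maximal $k$-subharmonic functions is due to Dinew--Ko{\l}odziej \cite{DK}. It was extended by Sz\'ekelyhidi \cite{Sz}, Fu--Yau--Zhang \cite{FYZ} and Fang--Ma--Wu \cite{FMW}. Theorems~\ref{thm:main} and~\ref{thm:complex} contain the spectral case of \cite{FMW}, by a different proof. The gradient estimates on compact manifolds that motivated these theorems have since been proved directly by Chu--Liu \cite{CL} and Guo--Song \cite{GS}.

Second, for real $k$-Hessian equations, rigidity under \emph{sublinear} growth goes back to the interior gradient estimates of Trudinger \cite{Tr} and Chou--Wang \cite{CW}. These use the fact that a negative eigenvalue carries a definite share of the ellipticity, and Schur admissibility is an invariant form of that fact. Recent rigidity theorems such as \cite{HJ,ZZ} concern the nondegenerate equation $\sigma_k=1$. Two results close in spirit to Theorem~\ref{thm:main} are the cylinder theorem of Hartman--Nirenberg \cite{HN} and the automatic convexity theorem of Kirchheim--Kristensen \cite{KK} for homogeneous rank-one convex functions. We know of no earlier classification at linear growth for the $k$-Hessian equations with $1<k<n$.

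Third, our tools come from viscosity theory \cite{CIL,HL}. We double variables as in Ishii--Lions \cite{IL}, and treat the modulus of continuity as a subsolution, as in Andrews--Clutterbuck \cite{AC}. That the largest slope should be attained along rays is an idea familiar from infinity harmonic functions \cite{CEG}. The new step is a Hopf lemma for the increment $u(y+h\xi)-u(y)$, viewed as a function of $(y,h)$. This function satisfies an inequality that is strictly elliptic in $h$, however degenerate the equation is. The lemma takes the place of the Harnack inequality for the linearized equation, which is not available here.

\begin{remark}
Some questions are left open. The modulus $\varpi$ is obtained by compactness. Theorem~\ref{thm:sharp} excludes a H\"older modulus with an exponent independent of the equation, but we do not decide whether each fixed equation admits one. In the complex case we assume uniform continuity, and we do not classify the solutions of logarithmic growth.
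\end{remark}

Section~\ref{sec:setup} contains the definitions. Section~\ref{sec:geometry} studies Schur admissible sets and proves the last assertion of Theorem~\ref{thm:main}. Section~\ref{sec:tools} proves a maximum principle for increments, and Section~\ref{sec:properties} derives from it a Lipschitz estimate and the Hopf lemma. Theorems~\ref{thm:main}, \ref{thm:local} and~\ref{thm:complex} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in the appendix.

\section{Equations And Solutions}\label{sec:setup}

Fix a Euclidean or Hermitian metric $g$ on $V$, with norm $|\cdot|$. For $A\in\Q(V)$ write $A[\eta]=A(\eta,\eta)$. Let $\Q_+(V)$ be the cone of positive semidefinite forms. We use
\[
\Hess_\R\phi=D^2\phi,\qquad
\Hess_\C\phi[\eta]=\tfrac14\bigl(D^2\phi[\eta]+D^2\phi[i\eta]\bigr).
\]

In \cite{FMW}, a set $\A$ is called \emph{admissible} if it is closed and convex, contains $0$, satisfies $\A+\Q_+(V)\subset\A$, and lies in a half-space $\{\Tr_{g'}A\ge0\}$ for some metric $g'$. It is \emph{spectral} if it is invariant under the isometry group of some metric.

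If $A[\xi]<0$, we define the \emph{Schur complement} $A^\xi\in\Q(V)$ by
\begin{equation}\label{schur}
A^\xi[\eta]=\max_{s\in\F}A[\eta+s\xi]=A[\eta]+\frac{|A(\eta,\xi)|^2}{|A[\xi]|}.
\end{equation}
Thus $A^\xi\ge A$, and $\ker A^\xi$ contains both $\xi$ and $\ker A$.

\begin{definition}\label{def:schur}
A closed set $\A\subset\Q(V)$ is \emph{Schur admissible} if:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $0\in\partial\A$, and $t\A\subset\A$ for $0\le t\le1$;
\item\label{S2} $\A+\Q_+(V)\subset\A$;
\item\label{S3} there is $c\in(0,1]$ such that, whenever $0<\varepsilon<1$, $A\in(1-\varepsilon)\A$, $|\xi|=1$ and $A[\xi]<0$,
\[
A^\xi-c\min\{\varepsilon,|A[\xi]|\}\,g\in\A .
\]
\end{enumerate}
\end{definition}

The parameter $\varepsilon$ is needed only for inhomogeneous equations. If $\A$ is a cone, we may apply \ref{S3} to small multiples of $A$, and the condition becomes
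\begin{equation}\label{S3cone}
A^\xi-c\,|A[\xi]|\,g\in\A\qquad(A\in\A,\ |\xi|=1,\ A[\xi]<0).
\end{equation}
We will use three consequences of \ref{S1} and \ref{S2} without comment. Adding a positive definite form maps $\A$ into $\intr\A$. Adding a semidefinite form preserves $\intr\A$. Multiplying by $t\in(0,1]$ preserves $\intr\A$.

\begin{definition}
Let $\Lambda\ge0$. A continuous function $u$ on an open subset of $V$ is a \emph{$\Lambda$-solution} if
\begin{enumerate}
\item $\Hess_\F\phi\in\A$ wherever a $C^2$ function $\phi$ touches $u$ from above;
\item $\Hess_\F\phi-\Lambda g\notin\intr\A$ wherever a $C^2$ function $\phi$ touches $u$ from below.
\end{enumerate}
\end{definition}

The $0$-solutions are the viscosity solutions of \eqref{PDE}, and we call them simply solutions. By the usual stability of viscosity solutions, a locally uniform limit of $\Lambda_j$-solutions with $\Lambda_j\to0$ is a solution.

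A subspace $N\subset V$ is \emph{degenerate} if no form $A$ with $N\subset\ker A$ belongs to $\intr\A$. In the notation of \cite{FMW} this says $\Sigma_{/N}=\A_{/N}$. By \ref{S1}, the whole space $V$ is degenerate.

The Liouville property for bounded solutions does not imply the conclusion of Theorem~\ref{thm:main}.

\begin{example}
Let $\A=\{A\in\Q(\R^3):A_{11},A_{22},A_{33}\ge0\}$. Solutions are separately convex, so bounded ones are constant. Put $x'=(x_1,x_2)$ and $w=4\sqrt{1+|x'|^2}-4$. Let $u=\max\{w,\,x_1x_2+\frac18\}$ for $|x'|\le\frac12$, and $u=w$ elsewhere. Then $u$ is separately convex and independent of $x_3$, so it is a solution. It grows linearly and is not convex near the origin.
\end{example}

\section{Geometry Of Schur Admissible Sets}\label{sec:geometry}

\subsection{Stability And Degenerate Subspaces}

\begin{lemma}\label{lem:stability}
Schur admissibility does not depend on $g$. It is preserved by the action of $GL_\F(V)$, by finite intersections and by finite unions.
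\end{lemma}

\begin{proof}
The form $A^\xi$ depends only on $A$ and the line $\F\xi$, and the construction commutes with pullback. Hence a change of metric or a linear change of variables affects only the constant $c$. Given \ref{S2}, the condition $0\in\partial\A$ says that $0\in\A$ and $-\tau g\notin\A$ for all $\tau>0$. In this form all the conditions pass to intersections and unions, with the smallest of the constants.
\end{proof}

For a subspace $N$ let $P_N[\eta]=\dist(\eta,N)^2$.

\begin{lemma}\label{lem:degenerate}
Let $\A$ be Schur admissible and let $N\subset V$ be a subspace.
\begin{enumerate}
\item If $N$ is not degenerate, then $tP_N\in\intr\A$ for every $t>0$.
\item If $N$ is degenerate, then every $A\in\A$ with $N\subset\ker A$ is positive semidefinite.
\item If $N$ is degenerate and $v$ is a continuous convex (for $\F=\R$) or plurisubharmonic (for $\F=\C$) function on $V/N$, then $v\circ q_N$ is a solution.
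\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some $A\in\intr\A$ has $N\subset\ker A$, and $A\le tP_N$ for large $t$. So $tP_N\in\intr\A$ for large $t$, and then for all $t>0$.

(2) If $A[\xi]<0$ for some $\xi$, then $(A/2)^\xi\in\intr\A$ by \ref{S3}. The kernel of this form contains $N$, a contradiction.

(3) A test function touching from above has its Hessian in $\Q_+(V)\subset\A$. The Hessian $B$ of a test function touching from below is nonpositive on $N$. Hence for each $\tau>0$ we have $B-\tau g\le tP_N$ when $t$ is large. If $B$ were in $\intr\A$, so would be $tP_N$ for some $t$, which is excluded.
\end{proof}

\subsection{Spectral Sets}

\begin{lemma}\label{lem:eigenvalues}
Suppose that $\lambda_d(A)\ge0$, $|\xi|=1$ and $A[\xi]<0$. Then $\lambda_i(A^\xi)\ge\lambda_i(A)$ for all $i$, and
\[
\sum_{i<d}\bigl(\lambda_i(A^\xi)-\lambda_i(A)\bigr)\ge|A[\xi]| .
\]
\end{lemma}

\begin{proof}
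Put $B=A^\xi$. The first claim follows from $B\ge A$. Let $E$ be the sum of the negative eigenspaces of $B$, and let $j=\dim E+1$. Since $\xi\in\ker B$, we have $\xi\perp E$ and $\lambda_j(B)=0$. By \eqref{schur}, $A$ is negative definite on $E\oplus\F\xi$, so $j<d$. The sum of the $j$ smallest eigenvalues of $A$ is at most its trace on any $j$-dimensional subspace. Therefore
\[
\sum_{i\le j}\lambda_i(A)\le\Tr(A|_E)+A[\xi]\le\sum_{i\le j}\lambda_i(B)+A[\xi].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:spectral}
A real or complex spectral admissible set $\A$ is Schur admissible. There is an integer $d\ge1$ such that its degenerate subspaces are those of dimension at least $d$.
\end{theorem}

\begin{proof}
Conditions \ref{S1} and \ref{S2} follow from admissibility. By Lemma~\ref{lem:stability} we may take $g$ to be the invariant metric. Let $\mathcal G\subset\R^n$ be the set of diagonal forms in $\A$. It is closed, convex and symmetric, it is stable under adding nonnegative vectors, and $0\in\partial\mathcal G$. For $a$ in the simplex $\{a_i\ge0,\ \sum a_i=1\}$ put
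\[
b(a)=\sup_{\lambda\in\mathcal G}(-a\cdot\lambda)\in[0,\infty].
\]
The function $b$ is convex, symmetric and lower semicontinuous. Let $\Delta$ be the part of the simplex where $a_1\ge\dots\ge a_n$. By separation and the rearrangement inequality,
\begin{equation}\label{support}
A\in\A\iff a\cdot\lambda(A)+b(a)\ge0\quad\text{for all }a\in\Delta .
\end{equation}

Since $0\in\partial\mathcal G$, the function $b$ has a zero. Let $d$ be the smallest number of nonzero entries of such a zero. Averaging over permutations of these entries gives
\begin{equation}\label{dconvex}
\lambda_1(A)+\dots+\lambda_d(A)\ge0\qquad(A\in\A).
\end{equation}
By the choice of $d$, the lower semicontinuous function $a_d+b(a)$ is positive on the compact set $\Delta$. Hence there is $c\in(0,1]$ with
\begin{equation}\label{gap}
a_d+b(a)\ge c\qquad(a\in\Delta).
\end{equation}

Let $A$, $\xi$ and $\varepsilon$ be as in \ref{S3}. By \eqref{dconvex}, $\lambda_d(A)\ge0$. If $a\in\Delta$ and $b(a)<\infty$, then $a\cdot\lambda(A)\ge-(1-\varepsilon)b(a)$. Lemma~\ref{lem:eigenvalues} and \eqref{gap} now give
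\[
a\cdot\lambda(A^\xi)+b(a)\ge\varepsilon b(a)+a_d|A[\xi]|\ge c\min\{\varepsilon,|A[\xi]|\}.
\]
By \eqref{support}, this is \ref{S3}.

If $\dim N\ge d$ and $N\subset\ker A$, then $\lambda_1(A)+\dots+\lambda_d(A)\le0$, so $A\notin\intr\A$ by \eqref{dconvex}. If $\dim N<d$, then $a\cdot\lambda(P_N)+b(a)\ge a_d+b(a)\ge c$ on $\Delta$, so $P_N\in\intr\A$.
\end{proof}

Together with Lemma~\ref{lem:stability}, this proves the last assertion of Theorem~\ref{thm:main}.

\begin{example}
For the closed $k$-Hessian cone, $P_N$ is an interior point exactly when its rank is at least $k$. Hence $d=n-k+1$. If $B-g$ is an interior point of this cone, then $\sigma_k(B)>1$. So a $k$-convex function with $\sigma_k(D^2u)\le1$ is a $1$-solution.

For the inhomogeneous equation $\sigma_{n-1}+\sigma_n=0$ of \cite{FYZ}, the same test gives $d=2$. Its real solutions of linear growth are therefore convex functions of $n-2$ variables, up to a linear term.
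\end{example}

\begin{example}
For arbitrary weights $\theta_1,\dots,\theta_d>0$, the cone $\{\theta_1\lambda_1+\dots+\theta_d\lambda_d\ge0\}$ is in general not convex. It satisfies \eqref{S3cone} by Lemma~\ref{lem:eigenvalues}, with $c=\min\theta_i/\sum\theta_i$.

If $F$ is uniformly elliptic and positively homogeneous, then $\{F\ge0\}$ satisfies \eqref{S3cone}, because $A^\xi-A$ is semidefinite with trace at least $|A[\xi]|$. Here only $V$ is degenerate, and Theorem~\ref{thm:main} reduces to the classical statement that solutions of linear growth are affine.
\end{example}

\section{Technical Tools}\label{sec:tools}

We use the following form of the theorem of sums.

\begin{theorem}[{\cite[Theorem 3.2]{CIL}}]\label{thm:sums}
Let $u_1,u_2$ be continuous and let $\Phi$ be $C^2$. Suppose that $u_1(x)-u_2(y)-\Phi(x,y)$ has a local maximum at $(\hat x,\hat y)$. For every $\tau>0$ there are real symmetric forms $X,Y$ such that
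\[
X[\zeta]-Y[\eta]\le D^2\Phi(\hat x,\hat y)[(\zeta,\eta)]+\tau(|\zeta|^2+|\eta|^2)
\]
for all $\zeta,\eta$. Here $X$ is a limit of Hessians of functions touching $u_1$ from above, and $Y$ is a limit of Hessians of functions touching $u_2$ from below.
\end{theorem}

In the complex case, adding this inequality at $(\zeta,\eta)$ and at $(i\zeta,i\eta)$ gives the same statement for complex Hessians.

From now on $\A$ is Schur admissible with constant $c$. The next proposition is the only analytic use of \ref{S3} apart from Lemma~\ref{lem:degenerate}.

\begin{proposition}[Maximum principle for increments]\label{prop:mp}
Let $|\xi|=1$ and let $D\subset V\times\F$ be bounded and open. Let $u$ be a $\Lambda$-solution in a neighbourhood of
\[
Z=\{y,\ y+h\xi:(y,h)\in\overline D\}.
\]
Let $\phi\in C^2(D)\cap C(\overline D)$. Suppose that at each point of $D$ there are numbers $M>0$, $K\ge0$ and an $\F$-linear map $p:V\to\F$ such that
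\begin{equation}\label{barrier}
\Hess_\F\phi[(\eta,s)]\le K|\eta|^2-M|s+p(\eta)|^2,\qquad cM>K+\Lambda .
\end{equation}
Put $\Psi(y,h)=u(y+h\xi)-u(y)-\phi(y,h)$.
\begin{enumerate}
\item If $\A$ is a cone, then $\max_{\overline D}\Psi=\max_{\partial D}\Psi$.
\item In general, if $M\le\varepsilon$ throughout $D$ for some constant $\varepsilon<1$, then
\[
\max_{\overline D}\Psi\le\max_{\partial D}\Psi+2\varepsilon\max_Z|u| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $\varepsilon=0$. In both cases it suffices to show that
\[
(1-\varepsilon)u(y+h\xi)-u(y)-\phi(y,h)
\]
has no local maximum in $D$. Suppose that it has one at $(y_0,h_0)$, and let $M,K,p$ be the data at this point. Adding $|y-y_0|^4+|h-h_0|^4$ to $\phi$, we may assume that the maximum is strict.

For $x,y\in V$ write $x-y=h\xi+z$ with $z\perp\xi$. For small $\delta>0$ the function
\[
(1-\varepsilon)u(x)-u(y)-\phi(y,h)-\delta^{-1}|z|^2
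\]
has a local maximum at a point that tends to $(y_0+h_0\xi,y_0)$ as $\delta\to0$. Apply Theorem~\ref{thm:sums} there, and evaluate on the vectors $(\eta+s\xi,\eta)$. The Hessian of $|z|^2$ vanishes on these vectors. Given $\tau\in(0,M/2)$, we take $\delta$ small and obtain forms $A,B$ with
\[
A\in(1-\varepsilon)\A,\qquad B-\Lambda g\notin\intr\A,
\]
such that for all $\eta\in V$ and $s\in\F$,
\begin{equation}\label{AB}
A[\eta+s\xi]-B[\eta]\le K|\eta|^2-M|s+p(\eta)|^2+\tau(|\eta|^2+|s|^2).
\end{equation}

Taking $\eta=0$ gives $A[\xi]\le-(M-\tau)$. Hence, by \eqref{S3cone} in case (1) and by \ref{S3} in case (2),
\begin{equation}\label{gain}
A^\xi-c(M-\tau)g\in\A .
\end{equation}
Next, $\tau|s|^2\le M|s+p(\eta)|^2+2\tau|p(\eta)|^2$. Using this in \eqref{AB} and maximizing over $s$, we get
\[
B\ge A^\xi-\bigl(K+\tau+2\tau\|p\|^2\bigr)g .
\]
Since $cM>K+\Lambda$, for small $\tau$ the form $B-\Lambda g$ exceeds the form in \eqref{gain} by a positive definite form. So it lies in $\intr\A$, a contradiction.
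\end{proof}

\section{Estimates For Viscosity Solutions}\label{sec:properties}

In this section $\F=\R$ and $\xi$ is a unit vector.

\begin{lemma}\label{lem:lip}
Let $u$ be a $\Lambda$-solution in a neighbourhood of $\overline{B_{2R}(y_0)}$, with $|u|\le\omega$ on this ball for some $\omega>0$. Put $M=2c^{-1}(4\omega R^{-2}+\Lambda)$. If $M<1$, then
\[
u(y_0+h\xi)-u(y_0)\le MRh+2M\omega\qquad(0\le h\le R).
\]
If $\A$ is a cone, both the condition $M<1$ and the term $2M\omega$ can be omitted.
\end{lemma}

\begin{proof}
Take $D=B_R(y_0)\times(0,R)$ and
\[
\phi=2\omega R^{-2}|y-y_0|^2+\tfrac12Mh(2R-h).
\]
Then \eqref{barrier} holds with $K=4\omega R^{-2}$ and $p=0$. We have $\phi\ge0$ everywhere, and $\phi\ge2\omega$ where $|y-y_0|=R$ or $h=R$. So $\Psi\le0$ on $\partial D$. Apply Proposition~\ref{prop:mp}, with $\varepsilon=M$ in the general case, and set $y=y_0$.
\end{proof}

The next lemma is the key step. It says that if one long segment falls short of the largest slope, then so do all shorter segments with the same starting point and direction.

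\begin{lemma}[Hopf lemma for increments]\label{lem:hopf}
Let $0<m\le L$. There are $\kappa>0$ and $C_1>0$, depending only on $m$, $L$ and $c$, with the following property. Let $u$ be an $L$-Lipschitz $\Lambda$-solution in $B_{2R}(y_0)$, where $R\ge C_1$ and $\Lambda R\le\kappa$. Suppose that $\partial_\xi u\le S$ almost everywhere in this ball, and that
\[
u(y_0+R\xi)-u(y_0)\le(S-m)R .
\]
Then
\[
u(y_0+h\xi)-u(y_0)\le(S-\kappa)h+C_1\qquad(0\le h\le R).
\]
If $\A$ is a cone, the statement holds with $C_1=0$.
\end{lemma}

\begin{proof}
We may assume $u(y_0)=0$. Put
\[
\rho=\frac m{4L},\qquad \mu=\frac4{c\rho^2},\qquad \kappa=\frac m2\,\mu e^{-\mu},\qquad C_1=(1+2L)m\mu^2 .
\]
Let $\psi(y,h)=h-|y-y_0|^2/(\rho^2R)$ and $D=\{\psi>0,\ h<R\}$. On $\overline D$ we have $|y-y_0|\le\rho R$ and $0\le\psi\le h\le R$. Define
\[
W=Sh+u(y)-u(y+h\xi),\qquad
\beta=\frac{mR}2\,e^{-\mu}\bigl(e^{\mu\psi/R}-1\bigr).
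\]
The bound on $\partial_\xi u$ gives $W\ge0$ on $\overline D$, so $W\ge\beta$ where $\psi=0$. Where $h=R$, the Lipschitz bound gives
\[
W\ge mR-2L\rho R=\tfrac12mR\ge\beta .
\]
Thus, for $\phi=Sh-\beta$, the function $\Psi=\beta-W$ is nonpositive on $\partial D$.

Put $E=\kappa R^{-1}e^{\mu\psi/R}$, so that $\Lambda\le\kappa/R\le E\le m\mu/(2R)$. A direct computation gives
\[
D^2\phi[(\eta,s)]=2\rho^{-2}E\,|\eta|^2-\mu E\,\bigl(s+D_y\psi\cdot\eta\bigr)^2 .
\]
Hence \eqref{barrier} holds with $K=2\rho^{-2}E$ and $M=\mu E$, because
\[
cM=4\rho^{-2}E>K+\Lambda .
\]
Moreover $M\le\varepsilon:=m\mu^2/(2R)$. If $R\ge C_1$, then $\varepsilon<1$ and $2\varepsilon\max_Z|u|\le4\varepsilon LR\le C_1$. Proposition~\ref{prop:mp} gives $W\ge\beta-C_1$ on $\overline D$, and $W\ge\beta$ if $\A$ is a cone. Finally, $\beta(y_0,h)\ge\kappa h$.
\end{proof}

\section{Proofs Of The Main Theorems}\label{sec:proofs}

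\subsection{Proof Of Theorem~\ref{thm:main}}
Statement (2) implies (1) by Lemma~\ref{lem:degenerate}(3). Conversely, let $u$ be an entire solution with $|u(x)|\le C_0(1+|x|)$, where $C_0>0$. Define
\[
\Omega(x)=\sup_{y\in V}\bigl(u(y+x)-u(y)\bigr).
\]
This function is subadditive, and $\Omega(0)=0$.

\smallskip
\noindent\textbf{Step 1: $\Omega(x)\le C(1+|x|)$.}
Fix $y_0$. For large $R$, Lemma~\ref{lem:lip} applies with $\Lambda=0$, $\omega=3C_0R$ and $M=24C_0/(cR)$. The resulting constants $MR$ and $2M\omega$ depend on neither $y_0$ nor $R$.

\smallskip
\noindent\textbf{Step 2: $\Omega$ is positively homogeneous.}
Fix a unit vector $\xi$, a number $H>0$ and a point $y_0$. By Step 1 there is $T>0$ with $\Omega(h\xi)-\frac hH\Omega(H\xi)\le T$ for $0\le h\le H$. On $D=B_R(y_0)\times(0,H)$ take
\[
\phi=\frac hH\,\Omega(H\xi)+\frac T{R^2}\Bigl(|y-y_0|^2+\frac2c\,h(H-h)\Bigr).
\]
Then $\Psi\le0$ on $\partial D$, and \eqref{barrier} holds with $K=2T/R^2$, $M=4T/(cR^2)$ and $p=0$. We apply Proposition~\ref{prop:mp} with $\varepsilon=M$. The error term is $O(1/R)$, since $\max_Z|u|=O(R)$. Setting $y=y_0$ and letting $R\to\infty$, we get
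\[
u(y_0+h\xi)-u(y_0)\le\frac hH\,\Omega(H\xi)\qquad(0\le h\le H).
\]
So $\Omega(h\xi)/h$ is nondecreasing in $h>0$. By subadditivity, its value at $jh$ is at most its value at $h$ for every positive integer $j$. Hence it is constant.

It follows that $\Omega$ is the support function of a compact convex set $\mathcal K$. In particular, $u$ is globally Lipschitz and $\partial_\xi u\le\Omega(\xi)$ almost everywhere.

\smallskip
\noindent\textbf{Step 3: $u(Rx)/R\to\Omega(x)$ locally uniformly as $R\to\infty$.}
The functions $u(Rx)/R$ are uniformly Lipschitz, and their upper limit is at most $\Omega$. So it suffices to prove $\liminf u(R\xi)/R\ge S:=\Omega(\xi)$ for each unit vector $\xi$.

Suppose not. Then there are $m>0$ and $R_j\to\infty$ with $u(R_j\xi)\le(S-2m)R_j$. Let $L\ge m$ be a Lipschitz constant for $u$, and let $\kappa$, $C_1$ be given by Lemma~\ref{lem:hopf}. For \emph{every} fixed $y_0$ and all large $j$,
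\[
u(y_0+R_j\xi)-u(y_0)\le(S-m)R_j .
\]
Lemma~\ref{lem:hopf} therefore gives
\[
u(y_0+h\xi)-u(y_0)\le(S-\kappa)h+C_1
\]
for all $y_0\in V$ and $h\ge0$. Taking the supremum over $y_0$ and using Step 2, we obtain $Sh\le(S-\kappa)h+C_1$. This is false for large $h$.

\smallskip
\noindent\textbf{Step 4: the splitting.}
After subtracting a linear function from $u$, we may assume that $0$ lies in the relative interior of $\mathcal K$. Let $N=\mathcal K^\perp$. Then $\Omega=0$ on $N$, and $\Omega(x)\ge c_1\dist(x,N)$ for some $c_1>0$. The first fact says that $u$ is invariant under translation by $N$, so $u=v\circ q_N$. If $N=V$, then $u$ is constant and we are done.

Otherwise, Step 3 shows that $v\to+\infty$ at infinity in $V/N$. Choose a ball in $V/N$ centred at $0$ on whose boundary $v>v(0)+1$. For small $\delta>0$, the function $u-\delta\dist(\cdot,N)^2$ attains its minimum over the preimage of this ball at an interior point. Since $u$ is a solution, $2\delta P_N\notin\intr\A$. By Lemma~\ref{lem:degenerate}(1), $N$ is degenerate.

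Finally, let $\phi$ touch $v$ from above. Then $\phi\circ q_N$ touches $u$ from above, and its Hessian is a form in $\A$ whose kernel contains $N$. By Lemma~\ref{lem:degenerate}(2), $D^2\phi\ge0$ at the contact point. A continuous function satisfying $D^2v\ge0$ in the viscosity sense is convex \cite{HL}. \qed

\subsection{Proof Of Theorem~\ref{thm:local}}
Here $u$ is a $1$-solution. Lemma~\ref{lem:lip}, with $\omega=1$ and $R=1/10$, gives the Lipschitz bound in $B_{3/4}$.

\smallskip
\noindent\textbf{Step 1: approximation by convex functions.}
We claim that for each $\sigma>0$ there is $r_0>0$, depending only on $\sigma$ and $\A$, such that for $x\in B_{1/2}$ and $r<r_0$ there is a convex function $w$ with
\begin{equation}\label{approx}
|u-w|\le\sigma r\quad\text{on }\overline{B_r(x)} .
\end{equation}
Otherwise this fails along some sequence $u_j$, $x_j$, $r_j\to0$. Since $\A$ is a cone, the functions
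\[
z\mapsto r_j^{-1}\bigl(u_j(x_j+r_jz)-u_j(x_j)\bigr)
\]
are $L$-Lipschitz $r_j$-solutions on balls that exhaust $V$. A subsequence converges locally uniformly to an entire Lipschitz solution. By Theorem~\ref{thm:main} the limit is convex, a contradiction.

\smallskip
\noindent\textbf{Step 2: a good scale.}
Fix $x\in B_{1/2}$, $p\in\partial u(x)$, a unit vector $\xi$ and $m\in(0,L]$. Let $\kappa$ be given by Lemma~\ref{lem:hopf}, and put $\rho=m/(2L)$. Let $S(t)$ be the supremum of $\partial_\xi u$ over the points of $B_t(x)$ where $u$ is differentiable. Then $p\cdot\xi\le S(t)$ and $|S(t)|\le L$ for $t\le1/4$.

Call a number $t<\min\{\kappa,1/12\}$ \emph{bad} if
\[
u(x+t\xi)-u(x)\le(S(3t)-2m)\,t .
\]
If $t$ is bad and $y_0\in B_{\rho t}(x)$, then $u(y_0+t\xi)-u(y_0)\le(S(3t)-m)t$. Lemma~\ref{lem:hopf}, with $R=t$ and $C_1=0$, then gives
\[
S(\rho t)\le S(3t)-\kappa .
\]

Let $r<\min\{\kappa,1/12\}$ and $t_i=(\rho/3)^ir$. If $t_i$ is bad, then $S(3t_{i+1})\le S(3t_i)-\kappa$. So some $t_i$ with $i\le2L/\kappa$ is not bad. Hence there are $\theta\in(0,1]$, depending only on $m$ and $\A$, and $t\in[\theta r,r]$ such that
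\begin{equation}\label{good}
u(x+t\xi)-u(x)\ge(p\cdot\xi-2m)\,t .
\end{equation}

\smallskip
\noindent\textbf{Step 3: conclusion.}
Take $\sigma=m\theta$ in Step 1, and let $r<r_0$ as well. The difference quotients of the convex function $w$ increase with the step. By \eqref{approx} and \eqref{good},
\[
\frac{u(x+r\xi)-u(x)}r\ge\frac{w(x+t\xi)-w(x)}t-2\sigma\ge p\cdot\xi-6m .
\]
The smallness required of $r$ depends only on $m$ and $\A$. Together with the Lipschitz bound, this proves \eqref{onesided}.

By \eqref{onesided}, the lower limit of $(u(x+r\xi)-u(x))/r$ as $r\downarrow0$ is at least $\max_{p\in\partial u(x)}p\cdot\xi$. For any Lipschitz function the upper limit is at most this number \cite{Cl}. So the blow-up at $x$ is unique and is the support function of $\partial u(x)$. As in Step 1 it is an entire solution, so by Theorem~\ref{thm:main} it is linear on a degenerate subspace. \qed

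\subsection{Proof Of Theorem~\ref{thm:complex}}
Let $\nu$ be a modulus of continuity for $u$. Fix $y_0\in V$, a unit vector $\xi$ and $r>0$. For $R>r$ put
\[
\omega=1+\max_{\overline{B_{2R}(y_0)}}|u|,
\]
so that $\omega=o(\log R)$. On $D=B_R(y_0)\times\{h\in\C:r<|h|<R\}$ take
\[
\phi=\frac{2\omega}{R^2}|y-y_0|^2+\frac{3\omega}c\,\chi(h),\qquad
\chi(h)=2\,\frac{\log(|h|/r)}{\log(R/r)}+\frac{r^2-|h|^2}{R^2}.
\]
The function $\chi$ is superharmonic, vanishes for $|h|=r$, and is at least $1$ for $|h|=R$. So $\chi\ge0$ on the annulus. Consequently $\Psi\le\nu(r)$ where $|h|=r$, and $\Psi\le0$ on the rest of $\partial D$.

Since $\log|h|$ is harmonic, \eqref{barrier} holds with $K=2\omega/R^2$, $M=3\omega/(cR^2)$ and $p=0$. For large $R$ we have $M<1$, and Proposition~\ref{prop:mp} gives
\[
u(y_0+h\xi)-u(y_0)\le\nu(r)+\frac{6\omega}c\,\frac{\log(|h|/r)}{\log(R/r)}+\frac{6\omega^2}{cR^2}
\qquad(r<|h|<R).
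\]
Letting $R\to\infty$ and then $r\to0$ yields $u(y_0+h\xi)\le u(y_0)$. As $y_0$, $\xi$ and $h$ are arbitrary, $u$ is constant. \qed

\appendix

\section{A Nonconvex Solution Of Superlinear Growth}

We prove Theorem~\ref{thm:sharp}. Let $\A=\{\lambda_1+\dots+\lambda_d\ge0\}$ on $\R^d\times\R^d$. This is a spectral admissible cone, and every $d$-dimensional subspace is degenerate. Write $r=|x|$ and $s=|y|$, and put
\[
G=\frac{rs}{r+s},\qquad \underline u=G^\gamma,\qquad \overline u=\min\{r,s\}^\gamma,
\]
with $G=0$ at the origin. Then $2^{-\gamma}\overline u\le\underline u\le\overline u$. By Lemma~\ref{lem:degenerate}(3), $r^\gamma$ and $s^\gamma$ are solutions.

\begin{lemma}
If $d\ge2+512(\gamma-1)^{-2}$, then $D^2\underline u\in\A$ in the viscosity sense.
\end{lemma}

\begin{proof}
Where $rs=0$ the function $\underline u$ attains its minimum, so a test function touching from above has a semidefinite Hessian. Elsewhere $\underline u$ is smooth. By symmetry and homogeneity we may assume $r+s=1$ and $0<r\le s$.

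After division by $\gamma G^{\gamma-1}$, the eigenvalues of $D^2\underline u$ are $s^2/r$ and $r^2/s$, each repeated $d-1$ times, together with the two eigenvalues of the form
\[
Q(\alpha,\beta)=-2(s\alpha-r\beta)^2+\frac{\gamma-1}{rs}\,P^2,\qquad P=s^2\alpha+r^2\beta .
\]
The repeated eigenvalues are at least $r^2$. One eigenvalue of $Q$ is positive, since $Q(r,s)>0$. So it suffices to show
\[
Q(\alpha,\beta)\ge-512(\gamma-1)^{-2}r^2(\alpha^2+\beta^2).
\]
If $16r\ge\gamma-1$, this follows from $Q\ge-2(\alpha^2+\beta^2)$. If $16r<\gamma-1$, we use $s\alpha-r\beta=(P-r\beta)/s$ and $s\ge\frac12$ to get
\[
Q\ge-16P^2-16r^2\beta^2+\frac{\gamma-1}{rs}P^2\ge-16r^2\beta^2 .\qedhere
\]
\end{proof}

By Harvey--Lawson \cite{HL}, for every nonempty closed set $\A\ne\Q(V)$ satisfying \ref{S2}, the Dirichlet problem for \eqref{PDE} on a ball with continuous boundary values has a continuous solution, and the comparison principle holds. Let $u_j$ be the solution on $B_j$ with boundary values $\underline u$. Comparison with $\underline u$, $r^\gamma$ and $s^\gamma$ gives $\underline u\le u_j\le\overline u$. By Lemma~\ref{lem:lip}, a subsequence converges locally uniformly to an entire solution $u$ with $\underline u\le u\le\overline u$.

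This solution vanishes at $(2x,0)$ and at $(0,2y)$, and is positive at their midpoint when $x,y\ne0$. So it is not convex. \qed

\end{document}
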